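\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\F{\mathcal{F}_\Delta}
\def\T{\mathcal{T}}

\begin{document}

\title[Approximating $m$-coloured complete infinite hypergraphs]{A short proof of the approximation theorem for $m$-coloured complete infinite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 05D10; Secondary 05C63, 05C65}

\begin{abstract}
Kittipassorn and Narayanan proved that whenever the edges of the complete $r$-uniform hypergraph on $\N$ are finitely coloured using at least $m$ colours, the number of colours on some infinite set is within $c_r m^{1-1/r}+O(m^{1-2/r})$ of $m$, where the constant $c_r=r/(2(r!)^{1/r})$ is optimal. We give a short proof of this theorem, consisting of one application of Ramsey's Theorem and one double count. For graphs, the argument also recovers their explicit bound $\sqrt{m/2}+1/2$. Separately, we answer a question of theirs about the intervals in which the number of colours on an infinite set can always be placed.
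\end{abstract}

\maketitle

\section{Introduction}

Ramsey's Theorem~\cite{Ramsey} states that if the $r$-element subsets of an infinite set are split into finitely many classes, then some infinite subset has all its $r$-element subsets in one class. Erickson~\cite{Erickson} asked what happens when we want an infinite set that sees exactly $m$ classes, rather than just one. This note is about the approximate form of his question.

We write $X^{(r)}$ for the set of $r$-element subsets of $X$, which we call \emph{edges}, and $[k]$ for $\{1,\dots,k\}$. A \emph{$k$-colouring} is a surjection $\Delta:\N^{(r)}\twoheadrightarrow[k]$. The \emph{palette} of a set $X\subset\N$ is $P(X)=\Delta(X^{(r)})$. We put $\gamma(X)=|P(X)|$ and
\[
\F=\{\gamma(X): X\subset\N \text{ is infinite}\}.
\]
Constants in $O(\cdot)$ notation depend only on $r$.

The set $\F$ always contains $1$ and $k$, and it contains $2$ when $k\ge2$. Erickson conjectured that, for graphs, any other given value $m$ is avoided by some $k$-colouring. Stacey and Weidl~\cite{SW} confirmed this when $k$ is large in terms of $m$, and Ran\dj elovi\'c~\cite{Rand} has recently done so for all large $m$ and all $k>m$. Kittipassorn and Narayanan~\cite{KN} showed that, nevertheless, $\F$ comes close to every $m\le k$. Our purpose is to give a simpler proof of their theorem.

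\begin{theorem}\label{approx}
Let $r\ge2$ and $c_r=r/(2(r!)^{1/r})$. If $\Delta:\N^{(r)}\twoheadrightarrow[k]$ is a $k$-colouring and $m\in[k]$, then some $\hat m\in\F$ satisfies
\[
|m-\hat m|\le c_r m^{1-1/r}+O(m^{1-2/r}).
\]
\end{theorem}

As is observed in~\cite{KN}, the constant $c_r$ cannot be lowered. Indeed, the \emph{small-rainbow colouring}, in which each edge inside $[n]$ has a colour of its own and all other edges share one further colour, has $\F=\{\binom{i}{r}+1:0\le i\le n\}$, and we may take $m$ midway between two consecutive values. For $r=2$, the explicit bound $\sqrt{m/2}+1/2$ is stated in~\cite{KN}, and we shall obtain this too.

The proof in~\cite{KN} starts with a structural step. Ramsey's Theorem is applied repeatedly, in several uniformities, to build an infinite set in which the colour of an edge is determined by its intersection with a finite set $A$. Two different bounds are then proved for the number of colours lost on deleting a vertex of $A$, one from this structure and one by double counting, and the argument divides into cases according to the size of $A$.

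We keep from~\cite{KN} the idea of deleting a vertex from a minimal set, together with the double count. We dispense with the structural step, the bound derived from it and the division into cases. Our observation is that Ramsey's Theorem, applied once to \emph{palettes}, lets $r$ vertices stand in for an infinite set. We need to know nothing about how the edges through these vertices are coloured: a finite set with many colours must have many vertices, and this already makes the double count sharp enough. For graphs, a related reduction to a finite problem was given by Gir\~ao~\cite{Girao}, who first builds a structured set as above and then contracts its infinite part to one special vertex.

We also record a second result, which is not used in the proof of Theorem~\ref{approx}. Kittipassorn and Narayanan proved that if $n$ is large in terms of $r$ and $k>\binom nr+1$, then $\F$ meets the interval $I_{r,n}=(\binom nr+1,\binom{n+1}{r}+1]$. For graphs they proved this for every $n$, as conjectured by Narayanan~\cite{Nar}; another proof for graphs, which bounds the jumps along a greedy ordering of the vertices, is sketched in~\cite{Girao}. It was left open in~\cite{KN} whether $n\ge r-1$ suffices in general. The case $l=\binom nr+1$ of the following theorem shows that it does.

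\begin{theorem}\label{gaps}
Let $r\ge2$ and $n\ge r-1$, and let $\Delta:\N^{(r)}\twoheadrightarrow[k]$ be a $k$-colouring. If $l$ is a positive integer with $l<k$ and $l\le\binom nr+1$, then $\F$ meets the interval $(l,\,l+\binom{n}{r-1}]$.
\end{theorem}

Section~\ref{proofs} contains the proof of Theorem~\ref{approx}, followed by that of Theorem~\ref{gaps}. In Section~\ref{conclusion}, we comment on the size of $\F$.

\section{Proofs of the main results}\label{proofs}

Our first lemma turns the problem into a finite one.

\begin{lemma}\label{standin}
Let $\Delta:\N^{(r)}\twoheadrightarrow[k]$ be a $k$-colouring and let $S\subset\N$ be finite. Then there is a set $R$ of $r$ vertices such that $\gamma(A\cup R)\in\F$ for every $A\subset S$.
\end{lemma}

\begin{proof}
Label each $r$-element set $R\subset\N\setminus S$ with the list of palettes $(P(A\cup R))_{A\subset S}$. There are finitely many labels, so Ramsey's Theorem gives an infinite set $B\subset\N\setminus S$ whose $r$-element subsets all have the same label. Take any $R\in B^{(r)}$, and let $A\subset S$. Each edge of $A\cup B$ lies in $A\cup R'$ for some $R'\in B^{(r)}$, so its colour belongs to $P(A\cup R')=P(A\cup R)$. Hence $\gamma(A\cup R)=\gamma(A\cup B)\in\F$.
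\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
As $1\in\F$, we may assume that $m\ge2$. Let $S$ be a finite set containing an edge of each colour, and let $R$ be given by Lemma~\ref{standin}. Choose a minimal set $A\subset S$ with $\gamma(A\cup R)\ge m$; it is nonempty because $\gamma(R)=1$. Put
\[
a=|A|,\qquad M=\gamma(A\cup R),\qquad L=\max_{v\in A}\gamma\bigl((A\setminus\{v\})\cup R\bigr).
\]
Then $L,M\in\F$ and $L<m\le M$.

Deleting any one vertex of $A$ from $A\cup R$ destroys at least $M-L$ colours. A given colour is destroyed by at most $r$ vertices, since these must all lie in any one edge of $A\cup R$ of that colour. Therefore
\begin{equation}\label{count}
a(M-L)\le rM,
\end{equation}
or equivalently $(a-r)(M-L)\le rL$. Also, $A\cup R$ has at least as many edges as colours, so $m\le\binom{a+r}{r}\le(a+r)^r/r!$. Together, these give
\[
\bigl((r!\,m)^{1/r}-2r\bigr)(M-L)\le(a-r)(M-L)<rm.
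\]
If $(r!\,m)^{1/r}<4r$, then $m=O(1)$ and $\hat m=1$ will do. Otherwise, taking $\hat m$ to be the nearer of $L$ and $M$ to $m$, we have
\[
|m-\hat m|\le\frac{M-L}{2}<\frac{rm}{2(r!\,m)^{1/r}-4r}=c_r m^{1-1/r}+O(m^{1-2/r}).\qedhere
\]
\end{proof}

To get the explicit bound for graphs, let $r=2$ and $m\ge2$. In the proof of Lemma~\ref{standin}, the pigeonhole principle lets us take $R=\{x,y\}\subset B$ with $\Delta(\{x,s\})=\Delta(\{y,s\})$ for all $s\in S$; then $M\le\binom{a+1}{2}+1$. The colour of $R$ is never destroyed, so with $g=M-L$, the count~\eqref{count} improves to
\[
ag\le2(M-1)\le a(a+1).
\]
Thus $a\ge g-1$, whence $2(M-1)\ge g(g-1)$ and $L=M-g\ge(g-1)(g-2)/2$. Let $d=\min(m-L,M-m)$. If $d\ge1$, then since $g\ge2d$, we have
\[
m\ge L+d\ge(2d-1)(d-1)+d>2(d-1/2)^2.
\]
So one of $L$ and $M$ is within $\sqrt{m/2}+1/2$ of $m$.

\medskip

The remainder of this section concerns Theorem~\ref{gaps}, which rests on the following fact about set systems.

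\begin{lemma}\label{degree}
Let $n\ge r-1$, let $A$ be a nonempty finite set, and let $\T$ be a family of at most $\binom{n+1}{r}+1$ distinct subsets of $A$, each of size at most $r$. Then some point of $A$ lies in at most $\binom{n}{r-1}$ members of $\T$.
\end{lemma}

\begin{proof}
Put $a=|A|$ and $D=\binom{n}{r-1}\ge1$. We may assume that $|\T|\ge2$. Form $\T'$ by removing from $\T$ one member other than $A$ itself. It is enough to show that $\sum_{T\in\T'}|T|\le aD$, for then $\sum_{T\in\T}|T|<a(D+1)$ and the lemma follows by averaging. If $a\ge n+1$, then the sum over $\T'$ is at most $r\binom{n+1}{r}=(n+1)D\le aD$.

If $a\le n$, add $p=n+1-a$ new points to $A$ to form a set $V$. We assign distinct edges $e_T\in V^{(r)}$ to the sets $T\in\T'$ so that $|e_T\cap A|\ge|T|$. First, complete each $T$ with $|T|\ge r-p$ to an edge using new points; these edges are distinct because $e_T\cap A=T$. Then give the remaining sets distinct unused edges in any way. There are enough edges because $|\T'|\le\binom{n+1}{r}$, and any edge is suitable because it has at least $r-p$ points in $A$. Hence
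\[
\sum_{T\in\T'}|T|\le\sum_{e\in V^{(r)}}|e\cap A|=aD.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
For this exact result we do use the structural step of~\cite{KN}, which runs as follows. Let $S$ be a finite set with $\gamma(S)=k$. Starting from $\N\setminus S$, and taking each $T\subset S$ with $|T|<r$ in turn, use Ramsey's Theorem to pass to an infinite subset on whose $(r-|T|)$-element subsets $U$ the colour $\Delta(T\cup U)$ is constant. We end with an infinite set $B\subset\N\setminus S$ such that the colour of an edge of $S\cup B$ depends only on its intersection with $S$. In particular, $\gamma(B)=1$.

Choose a minimal set $A\subset S$ with $\gamma(A\cup B)>l$; it is nonempty as $l\ge1$. Put $D=\binom{n}{r-1}$. We are done unless $\gamma(A\cup B)>l+D$. In that case, pick $l+D$ edges of $A\cup B$ whose colours differ from one another and from the colour of $B$. Their intersections with $A$ are distinct, and $l+D\le\binom{n+1}{r}+1$, so by Lemma~\ref{degree} some $v\in A$ lies in at most $D$ of them. At least $l$ of the chosen edges therefore avoid $v$. Counting the colour of $B$ as well, we find that $\gamma((A\setminus\{v\})\cup B)>l$, contrary to the minimality of $A$.
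\end{proof}

\section{Conclusion}\label{conclusion}

Following~\cite{KN}, let $\psi_r(k)$ be the least value of $|\F|$ over all $k$-colourings $\Delta$ of $\N^{(r)}$. Suppose that $n\ge r$ and $k\ge\binom nr+1$. Then $\F$ contains $1$, and by Theorem~\ref{gaps} it meets each of the disjoint intervals $I_{r,r-1},\dots,I_{r,n-1}$, so $\psi_r(k)\ge n-r+2$. The small-rainbow colouring shows that equality holds when $k=\binom nr+1$. This was known for graphs~\cite{Nar}, and up to an additive constant for hypergraphs~\cite{KN}. Our arguments give no upper bounds for other values of $k$, and they leave untouched the question, raised in~\cite{Nar,KN}, of whether $\psi_r(k)=o(k)$ as $k\to\infty$.

\end{document}
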